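\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}_{\epsilon,\delta}}
\newcommand{\TPP}{\mathrm{TPP}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\tpp}{\mathrm{tpp}^\infty}
\newcommand{\fdp}{\mathrm{fdp}^\infty}

\title{A Short Proof of the Complete Lasso Tradeoff Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much power can the Lasso have at a given false discovery proportion? For
Gaussian designs with linear sparsity, Wang, Yang, Bu and Su described the
entire region of possible pairs. Their proof combines earlier theorems on the
lower boundary of the region, an analysis of both ends of the Lasso path, and a
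homotopy argument. We give a short proof whose only input about the Lasso is the
standard state evolution formula. It rests on one correlation inequality and one
derivative, derives the lower boundary along the way, and makes no distinction
between the two sides of the Donoho--Tanner phase transition. The proof also
shows that every interior point is achieved by a fixed three-point prior and a
fixed penalty, at any prescribed positive noise level.
\end{abstract}

\section{Introduction}

Suppose that we observe $X\in\mathbb{R}^{n\times p}$ and $y=X\beta+z$, where $z$
is noise and $k$ of the entries of $\beta$ are nonzero. For $\lambda>0$, the
Lasso \cite{lasso} computes
\[
\widehat\beta(\lambda)=\operatorname*{argmin}_{b\in\mathbb{R}^p}\;
\tfrac12\|y-Xb\|_2^2+\lambda\|b\|_1
\]
and selects the support of $\widehat\beta(\lambda)$. Two numbers summarize this
selection, the true positive proportion and the false discovery proportion (with
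$0/0=0$):
\[
\TPP(\lambda)=\frac{\#\{j:\widehat\beta_j(\lambda)\ne0,\ \beta_j\ne0\}}{k},
\qquad
\FDP(\lambda)=\frac{\#\{j:\widehat\beta_j(\lambda)\ne0,\ \beta_j=0\}}
{\#\{j:\widehat\beta_j(\lambda)\ne0\}}.
\]
When $n$, $p$ and $k$ grow proportionally, the Lasso cannot have TPP near one
and FDP near zero at once. The \emph{complete tradeoff diagram} of Wang, Yang,
Bu and Su \cite{complete} specifies which pairs it can have. This paper gives an
elementary derivation of that diagram.

\subsection{Prior Art and Our Contribution}

Su, Bogdan and Cand\`es \cite{sbc} found the sharp lower boundary $q^\star$ of
the diagram. Starting from the state evolution formula \cite{bm,bbsc}, they
bounded the risk of soft thresholding by a concavity argument, and they
approached $q^\star$ with priors on $\{0,1/M,M\}$. Wang, Yang and Su
\cite{price} then constructed a single sequence of priors whose tradeoff curves
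converge uniformly to $q^\star$.

The proof in \cite{complete}, the only proof of the complete diagram known to
us, quotes both results. It goes on to locate the ends of the Lasso path in
three regimes of the parameters, using properties of the state evolution as a
function of $\lambda$ from \cite{bm,mmb}. Finally, it fills the interior by
sending the noise level from $0$ to $\infty$ and appealing to winding numbers
and the Jordan--Schoenflies theorem.

We use none of these steps and never follow a Lasso path. Instead, we start from
the target point, which determines a power $u$ and a threshold $t$, and solve
the state evolution for the penalty and the scale of the prior. This can be done
as soon as the selection probability and the risk of soft thresholding are both
below $n/p$. Two lemmas then give both halves of the theorem.
Lemma~\ref{lem:risk} identifies the least risk at a given $(u,t)$.
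Lemma~\ref{lem:cross} shows that this least risk is at most $n/p$ precisely on
and above $q^\star$.

Several ingredients are borrowed. The value of the least risk and the priors
that approach it come from \cite{sbc}. Normalizing the prior and treating the
threshold as a free variable is the viewpoint taken for SLOPE in
\cite{slope,twolevel}. The risk formula \eqref{eq:stein} is the classical one of
\cite{dj}, and an equivalent of the identity \eqref{eq:ode} appears in
\cite{mm}. Our contribution consists of the likelihood ratio proof of
Lemma~\ref{lem:risk}, the monotonicity behind Lemma~\ref{lem:cross}, and the
resulting direct construction of every point of the diagram.

\section{Main Results}

We adopt the model of \cite{complete}. Fix $\delta>0$ and $0<\epsilon<1$, and
let $n_l,p_l\to\infty$ with $n_l/p_l\to\delta$. The entries of $X$ are
i.i.d.\ $\mathcal N(0,1/n)$, those of $z$ are i.i.d.\ $\mathcal N(0,\sigma^2)$
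with $\sigma\ge0$, and those of $\beta$ are i.i.d.\ copies of $\Pi$. The three
arrays are independent. By a \emph{prior} we always mean a random variable $\Pi$
with $\EE\Pi^2<\infty$ and $\PP(\Pi\ne0)=\epsilon$, and $\Pi^\star$ denotes
$\Pi$ conditioned to be nonzero. Throughout, $W$ is a standard normal variable
independent of the prior, with density $\phi$ and distribution function $\Phi$,
and $\eta_t(x)=\operatorname{sign}(x)(|x|-t)_+$.

\subsection{The Tradeoff Diagram}

For $0<u\le1$ and $t>0$, put
\[
v=v(t)=2\Phi(-t),\qquad s=s(u,t)=\epsilon u+(1-\epsilon)v,\qquad
q(u,t)=\frac{(1-\epsilon)v}{s}=1-\frac{\epsilon u}{s}.
\]
One should think of $u$ and $v$ as the selection rates of the signals and of the
nulls. Then $s$ is the overall selection rate and $q$ is the FDP. Following
\cite{sbc}, let $t^\star(u)$ be the largest positive root of
\begin{equation}\label{eq:root}
\frac{2(1-\epsilon)[(1+t^2)\Phi(-t)-t\phi(t)]+\epsilon(1+t^2)-\delta}
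{\epsilon[(1+t^2)(1-2\Phi(-t))+2t\phi(t)]}=\frac{1-u}{1-2\Phi(-t)},
\end{equation}
and set $q^\star(u)=q(u,t^\star(u))$ and $q^\star(0)=0$.

\begin{definition}[\cite{complete}]\label{def:D}
The region $\D$ consists of the pairs $(u,f)$ such that
\[
(1)\ \ 0\le u\le1;\qquad (2)\ \ 0\le f\le1-\epsilon;\qquad
(3)\ \ f\ge q^\star(u);\qquad (4)\ \ \tfrac{\epsilon}{\delta}u+f\le1.
\]
Constraint (3) includes the requirement that $q^\star(u)$ be defined.
\end{definition}

\begin{theorem}[The complete Lasso tradeoff diagram]\label{thm:main}
Let $\delta>0$ and $0<\epsilon<1$.
\begin{enumerate}
\item[(a)] For every prior $\Pi$, every $\sigma\ge0$ and every $\lambda>0$, the
limit in probability of $(\TPP(\lambda),\FDP(\lambda))$ lies in $\D$. Moreover,
for all $0<\lambda_{\min}<\lambda_{\max}$,
\[
\sup_{\lambda_{\min}\le\lambda\le\lambda_{\max}}
\operatorname{dist}\big((\TPP(\lambda),\FDP(\lambda)),\,\D\big)
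\xrightarrow{\ \PP\ }0 .
\]
\item[(b)] Fix any $\sigma>0$. For every $(u,f)\in\D$ there are three-point
priors $\Pi_l$ and deterministic penalties $\lambda_l$ under which
$(\TPP,\FDP)\to(u,f)$ in probability. If $(u,f)$ is an interior point of $\D$,
then the prior and the penalty can be chosen independent of $l$.
\end{enumerate}
\end{theorem}

This is the main theorem of \cite{complete}, with a sharper part (b). One point
of interpretation deserves mention. The definition of achievability in
\cite{complete} is worded with a fixed prior and noise level, whereas the proof
given there passes to limits of priors and of noise levels. On the boundary of
$\D$, such limits cannot be dispensed with: Appendix~\ref{app:boundary} exhibits
a boundary point that no fixed prior and noise level achieve, even with adaptive
penalties. Part (b) therefore gives the literal statement in the interior and
the statement with sequences of priors on the boundary.

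\section{Proofs}

The only result about the Lasso that we quote is the state evolution formula,
which is also the starting point of \cite{sbc} and \cite{complete}. It computes
the limit for one given triple $(\Pi,\sigma,\lambda)$. The theorem is about the
range of that limit. Write
\[
r(t)=\EE\,\eta_t(W)^2=(1+t^2)v-2t\phi(t).
\]

\begin{lemma}[State evolution; {\cite[Lemmas A.1 and A.2]{sbc}}, building on
\cite{bm,bbsc}]\label{lem:se}
For every prior $\Pi$, $\sigma\ge0$ and $\lambda>0$, the system
\begin{equation}\label{eq:se}
\tau^2=\sigma^2+\frac1\delta\,\EE\big(\eta_{t\tau}(\Pi+\tau W)-\Pi\big)^2,\qquad
\lambda=t\tau\Big(1-\frac1\delta\,\PP(|\Pi+\tau W|>t\tau)\Big)
\end{equation}
has a unique solution with $\tau>0$, $t>0$ and $r(t)<\delta$. The pair
$(\TPP(\lambda),\FDP(\lambda))$ converges in probability to
\[
\tpp=\PP(|\Pi^\star+\tau W|>t\tau),\qquad \fdp=q(\tpp,t),
\]
uniformly for $\lambda$ in compact subsets of $(0,\infty)$.
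\end{lemma}

In \cite{sbc}, the condition $r(t)<\delta$ is written as $t>\alpha_0$, where
$\alpha_0$ is the root of the decreasing function $r-\delta$.

We first rewrite $\D$ in the coordinates $(u,t)$. For fixed $u>0$, the function
$q(u,t)$ decreases strictly and continuously from
$(1-\epsilon)/(1-\epsilon+\epsilon u)$ to $0$. Hence every point with $0<u\le1$
and $0<f\le1-\epsilon$, other than $(1,1-\epsilon)$, has $f=q(u,t)$ for a unique
$t>0$. When $f=q(u,t)$, the constraints of Definition~\ref{def:D} read
\begin{equation}\label{eq:dict}
(2)\iff v\le u,\qquad (3)\iff t\le t^\star(u),\qquad (4)\iff s\le\delta,
\end{equation}
and strict inequalities correspond to strict inequalities. Next, define
\begin{align*}
A(t)&=\int_{-t}^{t}(2+t^2-x^2)\phi(x)\,dx=(1+t^2)(1-v)+2t\phi(t)=1+t^2-r(t),\\
w(u,t)&=\frac{1-s}{1-v}=1-\epsilon+\epsilon\,\frac{1-u}{1-v},\\
F(u,t)&=1+t^2-w(u,t)A(t).
\end{align*}
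The left side of \eqref{eq:root} equals
$(1+t^2-(1-\epsilon)A-\delta)/(\epsilon A)$, so \eqref{eq:root} is the equation
$F(u,t)=\delta$. The following lemma turns constraint (3) into an inequality for
$F$.

\begin{lemma}\label{lem:cross}
Let $0<u\le1$ and $t>0$ satisfy $s(u,t)\le\delta$. Then $F(u,t)\le\delta$ if and
only if $t^\star(u)$ exists and $t\le t^\star(u)$. In that case,
$F(u,t)=\delta$ only when $t=t^\star(u)$.
\end{lemma}

\begin{proof}
Fix $u$ and let $G=(F-\delta)/t^2=1+(1-\delta)/t^2-wA/t^2$. Differentiating the
integral that defines $A$ gives $A'=4\phi+2t(1-v)$, so
\begin{equation}\label{eq:ode}
tA'-2A=-2(1-v).
\end{equation}
Since $w(1-v)=1-s$ and $w$ is nonincreasing in $t$,
\[
G'=\frac{2(\delta-s)}{t^3}-\frac{w'A}{t^2}\;\ge\;\frac{2(\delta-s)}{t^3}.
\]
As $s$ is strictly decreasing in $t$, we have $s<\delta$ to the right of the
given $t$. Thus $G$ is strictly increasing on $[t,\infty)$. Its limit at
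infinity is $\epsilon u>0$, because $A/t^2\to1$ and $w\to1-\epsilon u$. So $G$
has a zero in $[t,\infty)$ if and only if $G(t)\le0$. Such a zero is the only
one in $[t,\infty)$, and is therefore $t^\star(u)$.
\end{proof}

The function $F$ has a statistical meaning. It is the least risk of soft
thresholding at $t$ among priors of power $u$.

\begin{lemma}\label{lem:risk}
Fix $t>0$. For a prior $\pi$, let $U(\pi)=\PP(|\pi^\star+W|>t)$ and
$R(\pi)=\EE(\eta_t(\pi+W)-\pi)^2$. Then $v<U(\pi)<1$, and for every $u\in(v,1)$,
\[
\inf\{R(\pi):U(\pi)=u\}=F(u,t).
\]
The infimum is approached by priors on $\{0,1/M,M\}$ as $M\to\infty$.
\end{lemma}

\begin{proof}
The probability $\PP(|m+W|>t)$ increases strictly from $v$ to $1$ as $|m|$ goes
from $0$ to $\infty$. This gives $v<U(\pi)<1$.

Suppose that $U(\pi)=u$ and put $Y=\pi+W$, so that $\PP(|Y|\le t)=1-s$. We have
$\eta_t(Y)-\pi=W-c(Y)$, where $c$ clips its argument to $[-t,t]$. Gaussian
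integration by parts gives $\EE\,Wc(Y)=\PP(|Y|\le t)$. Expanding the square, we
obtain
\begin{equation}\label{eq:stein}
R(\pi)=1+t^2-\EE\big[h(|Y|);\,|Y|\le t\big],\qquad h(x)=2+t^2-x^2.
\end{equation}
The density of $|Y|$ relative to that of $|W|$ is
$L(x)=\EE[e^{-\pi^2/2}\cosh(\pi x)]$. On $[0,t]$, the function $L$ is increasing
and $h$ is decreasing. Let $Z$ have the law of $|W|$ given $|W|\le t$. Then
$\EE h(Z)=A/(1-v)$ and $(1-v)\,\EE L(Z)=1-s$. Chebyshev's association inequality
says that a decreasing and an increasing function of $Z$ have nonpositive
covariance. Hence
\[
\EE\big[h(|Y|);\,|Y|\le t\big]=(1-v)\,\EE[h(Z)L(Z)]
\le(1-v)\,\EE h(Z)\,\EE L(Z)=wA,
\]
that is, $R(\pi)\ge F(u,t)$.

For the reverse inequality, let $M$ be so large that
$\PP(|1/M+W|>t)<u<\PP(|M+W|>t)$. Let $\pi^\star$ be the mixture of $1/M$ and $M$
for which $U(\pi)=u$. As $M\to\infty$, the weight of $1/M$ in $\pi^\star$ tends
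to $(1-u)/(1-v)$, so the total mass of $\pi$ on $\{0,1/M\}$ tends to $w$. The
quantity $\EE[h(|m+W|);\,|m+W|\le t]$ tends to $A$ as $m\to0$ and to $0$ as
$m\to\infty$. By \eqref{eq:stein}, $R(\pi)\to1+t^2-wA=F(u,t)$.
\end{proof}

\subsection{Proof of Part (a) of Theorem \ref{thm:main}}

Let $(t,\tau)$ solve \eqref{eq:se}, and put $\pi=\Pi/\tau$ and $u=U(\pi)$. Then
$(\tpp,\fdp)=(u,q(u,t))$, and \eqref{eq:se} takes the form
\begin{equation}\label{eq:norm}
R(\pi)=\delta\Big(1-\frac{\sigma^2}{\tau^2}\Big),\qquad
s(u,t)=\delta\Big(1-\frac{\lambda}{t\tau}\Big).
\end{equation}
We read off the constraints using \eqref{eq:dict}. Lemma~\ref{lem:risk} gives
$v<u<1$, hence (1) and (2). The second equation in \eqref{eq:norm} gives
$s<\delta$, hence (4). The first equation and Lemma~\ref{lem:risk} give
$F(u,t)\le R(\pi)\le\delta$, hence (3) by Lemma~\ref{lem:cross}. So
$(\tpp,\fdp)\in\D$ for every $\lambda>0$, and the uniform statement follows from
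Lemma~\ref{lem:se}. \qed

\subsection{Proof of Part (b) of Theorem \ref{thm:main}}

We now run the same argument backwards. Call a pair $(u,t)$ \emph{strict} if
\[
v<u<1,\qquad s(u,t)<\delta,\qquad F(u,t)<\delta.
\]
By \eqref{eq:dict} and Lemma~\ref{lem:cross}, every interior point of $\D$ has
the form $(u,q(u,t))$ with $(u,t)$ strict.

\paragraph{The interior.}
Let $(u,t)$ be strict. Lemma~\ref{lem:risk} provides a three-point prior $\pi$
with $U(\pi)=u$ and $R(\pi)<\delta$. Set
\[
\tau=\frac{\sigma}{\sqrt{1-R(\pi)/\delta}},\qquad \Pi=\tau\pi,\qquad
\lambda=t\tau\Big(1-\frac{s(u,t)}{\delta}\Big)>0 .
\]
Then \eqref{eq:norm} holds, and therefore so does \eqref{eq:se}. Also $w\le1$
since $u>v$, so $r(t)\le F(u,t)<\delta$. Thus $(t,\tau)$ is the unique solution
in Lemma~\ref{lem:se}, and the fixed triple $(\Pi,\sigma,\lambda)$ achieves
$(u,q(u,t))$.

\paragraph{The boundary.}
We claim that every $(u,f)\in\D$ is a limit of points given by strict pairs. In
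the last two cases below the points form a segment, and it suffices to treat the
segment without its endpoints.

\begin{itemize}
\item \emph{$u>0$ and $f<1-\epsilon$.} Here $f\ge q^\star(u)>0$, so $f=q(u,t)$
with $v<u$, $s\le\delta$ and, by Lemma~\ref{lem:cross}, $F\le\delta$. Both $s$
and $F$ are strictly increasing in $u$. Lowering $u$ slightly gives a strict
pair.

\item \emph{$f=1-\epsilon$ and $0<u<\min\{1,\delta\}$.} Here $f=q(u,t)$ with
$v=u=s<\delta$ and $w=1$. The tail bound $tv<2\phi(t)$ gives
$F=r(t)<v<\delta$. Raising $u$ slightly gives a strict pair.

\item \emph{$u=0$ and $0<f<1-\epsilon$.} Choose $\kappa>1$ with
$f=(1-\epsilon)/(1-\epsilon+\epsilon\kappa)$, and put $u_t=\kappa v(t)$. Then
$q(u_t,t)=f$, and $u_t\to0$ as $t\to\infty$. Since $A\ge(1+t^2)(1-v)$, we have
$F(u_t,t)\le(1+t^2)\,s(u_t,t)\to0$. So $(u_t,t)$ is strict for large $t$.
\end{itemize}

Finally, take points $x_m\to(u,f)$ given by strict pairs, each achieved by a
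fixed prior and penalty. Choose $l_1<l_2<\cdots$ so that, under the $m$th prior
and penalty, $\PP(\|(\TPP,\FDP)-x_m\|>1/m)<1/m$ for all $l\ge l_m$. Using the
$m$th prior and penalty for $l_m\le l<l_{m+1}$ achieves $(u,f)$. \qed

\section{Conclusions and Future Works}

The diagram records three inequalities for soft thresholding in one dimension.
Signals are selected at least as often as nulls, the selection rate is at most
$\delta$, and the least possible risk is at most $\delta$. The slack in the last
two is taken up by the penalty and by the noise, respectively, which is why no
further constraint arises. The argument uses only that the state evolution is
scalar and scale equivariant, together with the two lemmas on $F$. It would be
interesting to find analogues of these lemmas for the group Lasso, where the
noncentral chi-squared family also has a monotone likelihood ratio.

\appendix
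\section*{Appendices}

The proof of Theorem~\ref{thm:main} does not use the appendices. They serve to
compare our statement with that of \cite{complete}.

\section{Basic Properties of the Region}

\paragraph{The Donoho--Tanner power limit.}
For $\delta<1$, let $\epsilon^\star$ be the largest $e$ for which
$(1-e)r(t)+e(1+t^2)=\delta$ has a positive root. When $\epsilon>\epsilon^\star$,
the curve $q^\star$ is considered in \cite{sbc,complete} only up to
\[
u^\star=1-\frac{(1-\delta)(\epsilon-\epsilon^\star)}{\epsilon(1-\epsilon^\star)}.
\]
This restriction does not change $\D$. Indeed, let $(u,q(u,t))\in\D$ with $u>0$.
Then $w\le1$ and $F=wr(t)+(1-w)(1+t^2)\le\delta$, which forces
$1-w\le\epsilon^\star$ by the intermediate value theorem. Therefore
\[
\epsilon(1-u)=(1-s)\Big(1-\frac{1-\epsilon}{w}\Big)
\ge(1-\delta)\,\frac{\epsilon-\epsilon^\star}{1-\epsilon^\star},
\]
that is, $u\le u^\star$.

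\paragraph{Closedness.}
The region $\D$ is closed, so by Theorem~\ref{thm:main} it is exactly the
closure of the union of all limiting tradeoff curves. To see that it is closed,
let $(u_j,f_j)\in\D$ converge to $(u,f)$. Only constraint (3) with $u>0$ needs
checking.

If $(u,f)=(1,1-\epsilon)$, then $\delta\ge1$ by (4), and
$F(1,t)\le1+t^2-2(1-\epsilon)t\phi(t)<\delta$ for small $t$. By
Lemma~\ref{lem:cross}, $t^\star(1)$ exists, and then $q^\star(1)<1-\epsilon$.

Otherwise, for large $j$ we have $f_j=q(u_j,t_j)$ with
$F(u/2,t_j)\le F(u_j,t_j)\le\delta$, so the $t_j$ are bounded. It follows that
$f>0$, that $f=q(u,t)$ with $t=\lim t_j>0$, and that $F(u,t)\le\delta$.
Lemma~\ref{lem:cross} gives (3).

\section{Sequences of Priors Are Needed on the Boundary}\label{app:boundary}

\begin{proposition}
Let $\delta>1$. The point $(1/2,1-\epsilon)$ belongs to $\D$. However, there are
no fixed $\Pi$ and $\sigma\ge0$ and no data-dependent $\lambda_l>0$ for which
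$(\TPP(\lambda_l),\FDP(\lambda_l))$ converges to it in probability.
\end{proposition}

\begin{proof}
At this point $u=v=s=1/2$ and $F=r(t)<1/2$, so it lies in $\D$ by
Lemma~\ref{lem:cross}. Suppose that it is achieved by $\Pi$, $\sigma$ and
$\lambda_l$. We first confine $\lambda_l$ to a compact interval.

Let $E$ be the event that the eigenvalues of $X^\top X$ lie in $[1/C,C]$, that
$\|y\|_2^2\le Cp$, and that $k\ge\epsilon p/2$. For a large constant $C$ we have
$\PP(E)\to1$, by the law of large numbers and the standard bounds on the extreme
singular values of a Gaussian matrix \cite{ds}. Put
$g=X^\top(y-X\widehat\beta(\lambda))$. The optimality conditions give
$\|g\|_\infty\le\lambda$, with $|g_j|=\lambda$ for every selected $j$.

Since $\|y-X\widehat\beta\|_2\le\|y\|_2$, at most $C^2p/\lambda^2$ variables are
selected on $E$. Hence there is a constant $\lambda_{\max}$ such that, on $E$,
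$\TPP(\lambda)\le1/4$ for all $\lambda\ge\lambda_{\max}$.

For small $\lambda$, let $b$ be the least squares estimate. Then
$b-\widehat\beta=(X^\top X)^{-1}g$ has squared norm at most $C^2\lambda^2p$ on
$E$. So for any $\rho>0$, the number of missed signals is at most
$N_\rho+C^2\lambda^2p/\rho^2$, where
$N_\rho=\#\{j:\beta_j\ne0,\ |b_j|\le\rho\}$. If $\sigma=0$, then $b=\beta$ and
$\EE N_\rho=p\,\PP(0<|\Pi|\le\rho)$. If $\sigma>0$, then given $X$ and $\beta$,
each $b_j$ is normal, with variance at least $\sigma^2/C$ whenever
$\|X\|^2\le C$. This gives $\EE[N_\rho;E]\le p\rho\sqrt C/\sigma$. In both cases,
Markov's inequality yields a $\rho$ with
$\PP(\{N_\rho>\epsilon p/16\}\cap E)\le1/4$. Choose
$0<\lambda_{\min}<\lambda_{\max}$ with $C^2\lambda_{\min}^2/\rho^2\le\epsilon/16$.
Then, with probability at least $3/4-o(1)$, we have $\TPP(\lambda)\ge3/4$ for
all $\lambda\le\lambda_{\min}$.

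Thus $\lambda_l\in[\lambda_{\min},\lambda_{\max}]$ with probability at least
$3/4-o(1)$. By the uniformity in Lemma~\ref{lem:se}, there are deterministic
$\lambda^{(j)}$ in this interval whose limits $(u_j,q(u_j,t_j))$ converge to
$(1/2,1-\epsilon)$. Then $t_j\to t$ with $v(t)=1/2$, and $s(u_j,t_j)\to1/2$. By
the second equation in \eqref{eq:norm}, a subsequence of the corresponding
$\tau_j$ converges to some $\tau\in(0,\infty)$. Dominated convergence now gives
$\PP(|\Pi^\star/\tau+W|>t)=1/2=v(t)$, contradicting Lemma~\ref{lem:risk}.
\end{proof}

\end{document}
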